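\documentclass{llncs}
\usepackage{amsmath,amssymb,pifont}

\newcommand{\po}{\mathsf{po}}
\newcommand{\rf}{\mathsf{rf}}
\newcommand{\hb}{\mathsf{hb}}
\newcommand{\W}{\mathtt{W}}
\newcommand{\R}{\mathtt{R}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\cur}{\mathrm{cur}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\HAck}{\textsc{HAck}}
\newcommand{\cmark}{\ding{51}}
\newcommand{\xmark}{\ding{55}}
\newcommand{\cmt}[1]{\;/\!\!/\,#1}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}\;\;}

\begin{document}

\title{On the Verification of Causal Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Causal memory (CM) is the oldest of the three standard variants of causally
consistent shared memory. For the other two, both basic verification problems
are decidable: whether a finite-state program running on the memory can reach
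a given state, and whether a finite-state, data-independent implementation of
the memory is correct. For CM, both problems have remained open.

We show that both are undecidable, and we determine where undecidability
begins. Reachability is undecidable for programs with two threads and two
locations that use only plain reads and writes. It is decidable with one
thread or one location. Correctness of implementations is undecidable with
three threads. With two threads it is decidable, and complete for the
hyper-Ackermannian complexity class.

Our proofs view reads as holding locks, as in the semantics of snapshot
isolation. Under CM, a thread that writes to a location and
later reads its own value back has held a lock against all remote writes in
between. Chains of such locks yield reliable channels without sequence
numbers. Both undecidability results extend to every model between CM and
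pipelined RAM.
\end{abstract}

\section{Introduction}\label{sec:intro}

Causal consistency is a standard guarantee of replicated stores that answer
every request locally, and a close relative of the release/acquire fragment of
C/C++. It requires a thread that observes a write to observe the causal
predecessors of that write as well. It does not say how \emph{concurrent}
writes to one location are reconciled, and three answers are in common
use~\cite{BEGH}. Under \emph{weak causal consistency} (CC), a read may pick any
of them. Under \emph{causal convergence} (CCv), all threads follow one
arbitration order. Under \emph{causal memory} (CM)~\cite{Ahamad}, each thread
applies the writes to its own replica in the order in which they arrive.

A consistency model raises two verification problems. The client of the memory
faces the \emph{reachability problem}: can a given finite-state program reach
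a bad state? The designer of the memory faces the \emph{correctness problem}:
does every run of a given finite-state implementation obey the model? Neither
is a finite-state question, because replicas may lag arbitrarily far behind one
another.

For CC and CCv, both problems are understood. Lahav and Boker~\cite{LB} proved
reachability decidable under these models. Bouajjani et al.~\cite{BEGH} showed
that correctness is undecidable for arbitrary finite-state implementations.
They therefore turned to \emph{data-independent} implementations, which move
values around without inspecting them, and obtained decidability for CC.
Abdulla et al.~\cite{AAAEG} formalised finite-state data-independent
implementations as \emph{register machines}, and proved correctness polynomial
for CC and \textsc{PSpace}-complete for CCv. None of these decidability results
covers CM, and to our knowledge both problems have remained open for it. One
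might expect positive answers: a single CM history with distinct written values
can be checked in polynomial time~\cite{BEGH}, and the three models agree on
programs without write-write races~\cite{BBE}.

In this article, we settle both problems for CM. Reachability is undecidable
as soon as there are two threads and two locations, and is decidable otherwise
(Theorem~\ref{thm:reach}). Correctness of register machines is undecidable for
three threads (Theorem~\ref{thm:three}). For two threads it is decidable and
complete for the class $\HAck=\mathbf{F}_{\omega^\omega}$ of hyper-Ackermannian
problems (Theorem~\ref{thm:two}). The resulting picture is as follows.
\begin{center}
\small
\begin{tabular}{|l|c|c|c|}
\hline
 & CC & CCv & CM (this article)\\\hline
Reachability & decidable~\cite{LB} & decidable~\cite{LB} & undecidable\\\hline
Correctness & polynomial~\cite{AAAEG} & \textsc{PSpace}-complete~\cite{AAAEG}
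 & undecidable\\\hline
\end{tabular}
\end{center}

Our view of reads as holding locks follows the work of Raad, Lahav and Vafeiadis~\cite{RLV} on
snapshot isolation. They replace the timestamps of the usual algorithm with
locks that keep the values read from being overwritten, and prove the result
sound and complete. Against writers that take no locks, they obtain the same
protection by reading a location a second time. We use a similar check on a CM
replica, where the writers that take no locks are the remote threads. This
lets a finite-state thread do what would otherwise need unbounded timestamps:
make sure that it has missed no remote write.

\paragraph{Outline}
Section~\ref{sec:ideas} explains the constructions informally, and
\S\ref{sec:framework} defines the model and the two problems. We treat programs
in \S\ref{sec:programs} and implementations in \S\ref{sec:impl}, and turn to
related and future work in \S\ref{sec:related}. Full proofs are in the
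appendix.

\section{Background and Main Ideas}\label{sec:ideas}

\paragraph{Causal Memory (CM)}
Operationally, each thread owns a replica of the whole memory. A read consults
the local replica. A write updates the local replica and is broadcast to the
other threads. Each thread applies incoming writes at moments of its own
choosing, but never before their causal predecessors. An incoming write
\emph{always} overwrites the local value.

\begin{figure}[t]
\centering
\begin{tabular}{|c|c|}
\hline
$\begin{array}{l||l}
x:=1; & x:=2;\\
a:=x;\cmt{2} & b:=x;\cmt{1}
\end{array}$
&
$\begin{array}{l||l}
z:=1; & x:=2;\\
x:=1; & a:=z;\cmt{0}\\
y:=1; & b:=y;\cmt{1}\\
      & c:=x;\cmt{2}
\end{array}$\\
(CW) Crossing Writes & (LK) Lock\\
CC: \cmark\quad CCv: \xmark\quad CM: \cmark &
CC: \cmark\quad CCv: \cmark\quad CM: \xmark\\\hline
\end{tabular}
\caption{Two litmus tests from~\cite{BEGH} that separate the three models.
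All locations start at $0$, and comments show the values returned.}
\label{fig:litmus}
\end{figure}

Figure~\ref{fig:litmus} shows two consequences. In (CW), each thread applies
the other's write after its own, so the replicas end up different. In (LK), the
right thread reads its own value of $x$ back, so the remote write $x:=1$ was
not applied between the first and the last line. Since the thread sees $y=1$,
that write was applied before the first line. So was $z:=1$, and the thread
cannot read $0$ from $z$.

The pair formed by $x:=2$ and the final read of $x$ thus behaves as a
\emph{lock} on $x$. The write acquires it, the read releases it, and no remote
write to $x$ gets through while it is held. As with the repeated reads
of~\cite{RLV}, the lock is enforced after the fact, by discarding the
executions in which the read returns another value. Under CC and CCv such a
read shows nothing, since a local write may hide concurrent remote writes
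whenever they arrive.

\subsection{Towards a Reliable Channel without Timestamps}\label{sec:ideas-ch}

Finite-state threads with reliable FIFO channels can simulate Turing
machines~\cite{BZ}. The writes of one thread do reach another in FIFO order,
but the receiver may fail to look at some of them. Numbering the messages would
expose such losses, but needs unboundedly many values. We want a channel that
uses finitely many values and is both \emph{sound} (it loses no message) and
\emph{complete} (it allows any delay).

Let the sender write its $j$th message to $x_j$, where indices are taken modulo
$2$. Every value is tagged with the name of its writer. The receiver has three
operations. It can \emph{receive} from a location, by reading a value that has
the sender's tag. It can \emph{lock} a location, by writing to it. It can
\emph{validate} a location, by reading a value that lacks the sender's tag.
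Figure~\ref{fig:candidates} shows three ways of handling the $j$th message.

\begin{figure}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
1. receive $x_j$ & 1. receive $x_j$ & 1. receive $x_j$\\
2. lock $x_j$ & 2. validate $x_{j+1}$ & 2. lock $x_j$\\
 & 3. lock $x_j$ & 3. validate $x_{j+1}$\\
\multicolumn{1}{|c|}{(a)} & \multicolumn{1}{c|}{(b)} &
\multicolumn{1}{c|}{(c)}\\\hline
Sound: \xmark & Sound: \xmark & Sound: \cmark\\
Complete: \cmark & Complete: \cmark & Complete: \cmark\\\hline
\end{tabular}
\caption{Candidate receivers for the $j$th message of a channel}
\label{fig:candidates}
\end{figure}

Candidate (a) merely marks each message as consumed. If three messages arrive
before the first read, it receives the third. Candidate (b) adds validation,
but releases one lock before it acquires the next. Messages $2$, $3$ and $4$
may all arrive between lines 2 and 3 of the first step. The receiver then
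continues with message $4$, and its next validation succeeds.

Candidate (c) acquires before it releases, in the manner of hand-over-hand
locking~\cite{BS}. Between two consecutive lock writes, one of the two locations
is locked throughout. As the sender alternates between the locations, at most
one message can arrive in this period, and the receiver has seen one. Hence it
has seen them all.

A lock write is broadcast like any other write, so it can carry a message in
the opposite direction. Two locations therefore suffice to circulate the tape
of a Turing machine between two threads, as we show in \S\ref{sec:programs}.

\subsection{Handling Data-Independent Implementations}\label{sec:ideas-impl}

In the correctness problem we look for an \emph{inconsistent} history, and
values can no longer carry information. Locations can. Suppose that a reader
locks the locations $\alpha_1,\dots,\alpha_m$ hand over hand, while a writer
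writes to $\beta_1,\dots,\beta_n$. To get the whole stream through, the reader
applies remote writes until one is stopped by its current lock, then moves to
the next lock, and so on. It fails precisely when each of its locks stops the
stream, that is, when $\alpha$ is a scattered subword of $\beta$. The test (LK)
is the case $\alpha=\beta=x$.

One writer thus lets us express a subword constraint between two words
generated by a finite automaton. The satisfiability of such a constraint is
decidable, though very hard~\cite{CS07}, and we show that with two threads
nothing more can be expressed. With two writers, we can arrange that the
history is inconsistent only if \emph{both} streams fail to get through. Two
words that are subwords of each other are equal, and we obtain Post's
correspondence problem.

\section{A Declarative Framework for Causal Memory}\label{sec:framework}

\paragraph{Notation}
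For a relation $r$, we write $r^+$ for its transitive closure and $r^?$ for its
reflexive closure. For words $\alpha,\beta$, we write $\alpha\sqsubseteq\beta$
if $\alpha$ can be obtained from $\beta$ by deleting letters. We assume finite
sets of threads and locations, and a set of values that contains $0$.

\begin{definition}[Histories]
An \emph{event} is a read or a write, and has a location and a value.
A \emph{history} is a triple $H=(E,\po,\rf)$, where:
\begin{itemize}
\item $E$ is a finite set of events. It contains one \emph{initial} write of
$0$ for each location, and each of its other events belongs to a thread.
\item The \emph{program order} $\po$ totally orders the events of each thread,
and places the initial writes before all other events.
\item The \emph{reads-from} relation $\rf$ relates to each read $r$ exactly one
write $\src(r)$, its \emph{source}, which has the same location and value.
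\end{itemize}
The \emph{happens-before} relation of $H$ is $\hb=(\po\cup\rf)^+$.
\end{definition}

\begin{definition}[CM consistency]\label{def:cm}
Let $\tau$ be a thread. A \emph{$\tau$-order} of $H$ is a strict total order on
$E$ that contains $\po$, and in which the source of each read $r$ of $\tau$ is
the latest write to its location before $r$. A \emph{$\tau$-view} is a
$\tau$-order that contains $\rf$. The history $H$ is \emph{CM-consistent} if it
has a $\tau$-view for each $\tau$. It is \emph{PRAM-consistent} if it has a
$\tau$-order for each $\tau$.
\end{definition}

These are the models of~\cite{Ahamad} and~\cite{LS}, with explicit sources. The
original definitions leave the reads of other threads out of the order. This
makes no difference, because a linear extension of a partial order on a subset
can be extended to the whole set. We say that a set of histories is a model
\emph{between CM and PRAM} if it contains all CM-consistent histories and only
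PRAM-consistent ones.

A \emph{lock} of $\tau$ on $x$ is a pair $(o,r)\in\rf$ of events of $\tau$ with
location $x$. By Definition~\ref{def:cm}, every lock of $\tau$ and every
$\tau$-order $<$ satisfy the following, for all writes $w\neq o$ to $x$:
\begin{equation}\tag{\textsc{Lock}}\label{ax:lock}
w<r\;\Longrightarrow\;w<o .
\end{equation}

\begin{definition}[Reachability]
A \emph{program} assigns to each thread a finite automaton whose transitions
are silent or are labelled by reads and writes. A history \emph{reaches} a
tuple of states if the events of each thread, in program order, label a path
from the initial state of that thread to its state in the tuple. The
\emph{reachability problem} for a model asks, given a program and a set of
tuples, whether some history consistent with the model reaches one of them.
\end{definition}

\begin{definition}[Register machines\textnormal{~\cite{AAAEG}}]
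A \emph{register machine} is a finite automaton with finitely many registers,
all initially $0$. Each transition is labelled by one of the following:
\begin{itemize}
\item a write by a thread to a location, whose value is stored in a given
register;
\item a read by a thread from a location, which returns the content of a given
register;
\item a copy from one register to another.
\end{itemize}
A \emph{run} is a finite path from the initial state. We give its writes
distinct nonzero values. The run is \emph{well formed} if each read returns
either $0$ or a value written to the location of that read. It then determines
a history. The machine is \emph{correct} for a model if all its runs are well
formed and have consistent histories.
\end{definition}

The source of a read always precedes it in the run. Consequently, if the
history of a run is CM-consistent, then so is that of every prefix: it suffices
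to restrict the views.

\section{Verifying Programs}\label{sec:programs}

We reduce from an acceptance problem for automata that rotate a queue of fixed
but unknown length.

\begin{definition}[Ring automata]\label{def:ring}
A \emph{ring automaton} $M$ has a finite alphabet $\Gamma$ with two distinct
symbols $\triangleright$ and $\Box$, a finite set $Q$ of states with two
distinct states $q_0$ and $q_f$, and transitions
$\Delta\subseteq Q\times\Gamma\times(\Gamma\setminus\{\triangleright\})\times Q$.
Every transition leaving $q_0$ has $\triangleright$ as its second component.
We say that $M$ \emph{accepts} if there are an even $N\geq2$, a word
$a_1\cdots a_{N+K}$ that begins with $\triangleright\Box^{N-1}$, and states
$q_1,\dots,q_K=q_f$, such that
\[
(q_{t-1},\,a_t,\,a_{N+t},\,q_t)\in\Delta\qquad\text{for all }1\leq t\leq K.
\]
\end{definition}

Acceptance is undecidable (Lemma~\ref{lem:ring} in Appendix~\ref{app:ring}).
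Figure~\ref{fig:ring} implements $M$ by a program $P_M$. Thread $A$ fills the
queue and then executes the transitions, while thread $B$ returns every symbol
that it receives. The write in \texttt{send} acquires a lock on $x_j$, and the
read after it releases the lock on $x_{j+1}$.

\begin{figure}[t]
\centering
\small
\begin{tabular}{l|l}
$\begin{array}[t]{l}
\textbf{Thread }A\\
\texttt{send}(\triangleright);\ \texttt{send}(\Box);\\
\texttt{while}\,(*)\ \{\,\texttt{send}(\Box);\ \texttt{send}(\Box)\,\}\\
q:=q_0;\\
\texttt{while}\,(q\neq q_f)\ \{\\
\quad a:=\texttt{recv}();\\
\quad \texttt{choose}\ (q,a,b,q')\in\Delta;\\
\quad \texttt{send}(b);\ q:=q'\ \}\\[1ex]
\textbf{Thread }B\\
\texttt{while}\,(*)\ \{\,a:=\texttt{recv}();\ \texttt{send}(a)\,\}
\end{array}$
&
$\begin{array}[t]{l}
\texttt{recv}()\triangleq\\
\quad v:=x_j;\\
\quad \texttt{assume}\ v=\langle\sigma,a\rangle\text{ for some }a;\\
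\quad \texttt{return}\ a\\[1ex]
\texttt{send}(a)\triangleq\\
\quad x_j:=\langle\tau,a\rangle;\\
\quad v:=x_{j+1};\\
\quad \texttt{assume}\ v\notin\{\sigma\}\times\Gamma;\\
\quad j:=j+1
\end{array}$
\end{tabular}
\caption{The program $P_M$. Here $\tau$ is the executing thread and $\sigma$ is
the other one. The local counter $j$ starts at $1$ and is kept modulo $2$. The
symbol $*$ is a nondeterministic choice. A failed \texttt{assume} or
\texttt{choose} blocks the thread.}
\label{fig:ring}
\end{figure}

\begin{theorem}[Soundness and completeness]\label{thm:ring}
For every ring automaton $M$, the following are equivalent:
\begin{enumerate}
\item $M$ accepts;
\item both threads of $P_M$ terminate in some CM-consistent history;
\item both threads of $P_M$ terminate in some PRAM-consistent history.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:ring}.\qed
\end{proof}

\paragraph{One Location}
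Hand-over-hand locking needs two locations, and this cannot be avoided. With a
single location, a CM read either repeats the current value of its thread or
reads a write of which the thread was not yet aware. Both kinds of read can be
simulated under CC.

\begin{proposition}\label{prop:one}
For programs with one location, reachability under CM reduces to reachability
under CC.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:one}.\qed
\end{proof}

\begin{theorem}[Reachability]\label{thm:reach}
Fix $n\geq1$ and $\ell\geq1$. Reachability under CM for programs with $n$
threads and $\ell$ locations is decidable if $n=1$ or $\ell=1$, and undecidable
otherwise. Undecidability holds for every model between CM and PRAM.
\end{theorem}
\begin{proof}
If $n=1$, then each read returns the latest write in program order, so the
system is finite-state. If $\ell=1$, we apply Proposition~\ref{prop:one} and
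the decidability of reachability under CC~\cite{LB}. Otherwise, we apply
Theorem~\ref{thm:ring} and Lemma~\ref{lem:ring}, leaving any further threads and
locations unused.\qed
\end{proof}

\section{Verifying Implementations}\label{sec:impl}

We first make the interaction between a chain of locks and a stream of writes
precise. We write $\W(x)$ and $\R(x)$ for a write to $x$ and a read from $x$.

\begin{definition}[Tracks]\label{def:track}
Let $\alpha=\alpha_1\cdots\alpha_m$ and $\beta=\beta_1\cdots\beta_n$ be words of
locations, where $m\geq1$ and adjacent letters of $\alpha$ differ. Let $c$ and
$f$ be two further locations. The \emph{$(\alpha,\beta)$-track} consists of the
following sequences of events of two threads:
\[
\begin{array}{ll}
\text{writer:} & \W(c)\;\,\W(\beta_1)\cdots\W(\beta_n)\;\,\W(f)\\[.5ex]
\text{reader:} & \W(\alpha_1)\,\R(c)\;\;\W(\alpha_2)\,\R(\alpha_1)\;\cdots\;
\W(\alpha_m)\,\R(\alpha_{m-1})\;\;\R(f)\,\R(\alpha_m)
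\end{array}
\]
The source of $\R(\alpha_i)$ is the reader's $\W(\alpha_i)$, and that of
$\R(f)$ is $\W(f)$. The source of $\R(c)$ is left unspecified.
\end{definition}

\begin{lemma}\label{lem:track}
Consider an $(\alpha,\beta)$-track with reader $\tau$.
\begin{enumerate}
\item If $\alpha\sqsubseteq\beta$, then $\W(c)$ precedes $\R(c)$ in every
$\tau$-order of every history that contains the track.
\item If $\alpha\not\sqsubseteq\beta$, then the two sequences can be
interleaved so that all events of the writer lie between $\R(c)$ and $\R(f)$,
and none lies inside a lock on its own location.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:lower}.\qed
\end{proof}

Two tracks with a common reader test two subword constraints at once. We join
them through their locations $c$, in such a way that a cycle appears only when
both constraints hold.

\begin{theorem}[Three threads]\label{thm:three}
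Correctness for CM is undecidable for register machines with three threads and
ten locations. The same holds for every model between CM and PRAM.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.\qed
\end{proof}

\paragraph{Two Threads}
We next show that, with two threads, a single chain of locks explains every
inconsistency. Fix the history of a well-formed run with threads $\tau$ and
$\sigma$, and write $\leq_\po$ for $\po^?$. Call $\tau$ \emph{locally coherent}
if, whenever a read $r$ of $\tau$ has an initial source or a source in $\tau$,
no write of $\tau$ to the same location is $\po$-between $\src(r)$ and $r$.
Let $\prec$ be the least relation between the events of the two threads such
that:
\begin{description}
\item[(F1)] $w\prec r$ if $(w,r)\in\rf$ and the two events belong to different
threads;
\item[(F2)] $o\prec\src(r)$ if $r$ is a read of $\tau$ with source in $\sigma$,
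and $o$ is a $\po$-earlier write of $\tau$ to the same location;
\item[(F3)] $r\prec w$ if $r$ is a read of $\tau$, and $w$ is a write of
$\sigma$ to the same location with $(\src(r),w)\in\po$.
\end{description}
Note that (F3) also applies when $\src(r)$ is initial. The relation $\prec$
collects the constraints on a $\tau$-view that involve no choice.

\begin{definition}[Obstructions]\label{def:obstruction}
A \emph{frame} for $\tau$ consists of events $s\leq_\po s'$ of $\sigma$, events
$e,e'$ of $\tau$ with $e\prec s$ and $s'\prec e'$, and locks
$(o_1,r_1),\dots,(o_k,r_k)$ of $\tau$, such that:
\begin{itemize}
\item if $k=0$, then $e'\leq_\po e$;
\item if $k>0$, then $o_1\leq_\po e$ and $e'\leq_\po r_k$, and
$o_{i+1}<_\po r_i<_\po r_{i+1}$ for all $i<k$.
\end{itemize}
Let $\alpha$ list the locations of $r_1,\dots,r_k$. Let $\beta$ list the
locations of the writes of $\sigma$ from $s$ to $s'$ inclusive. The frame is an
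\emph{obstruction} if $\alpha\sqsubseteq\beta$.
\end{definition}

\begin{proposition}\label{prop:obstruction}
The history has a $\tau$-view if and only if $\tau$ is locally coherent and
there is no obstruction for $\tau$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:two}.\qed
\end{proof}

Frames can be recognised by a finite automaton, and only the final subword test
cannot. This is the shape of the \emph{regular Post embedding problem} (PEP):
given morphisms $g,h\colon I^*\to\Sigma^*$ and a regular language
$L\subseteq I^*$, is there $\iota\in L$ with $g(\iota)\sqsubseteq h(\iota)$?
PEP is decidable~\cite{CS07} and \HAck-complete~\cite{CS07,CS08,Schmitz}. The
class \HAck{} is closed under complement and under primitive-recursive
reductions~\cite{Schmitz}.

\begin{theorem}[Two threads]\label{thm:two}
Correctness for CM is decidable and \HAck-complete for register machines with
two threads, when the set of locations is part of the input.
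\end{theorem}
\begin{proof}
The lower bound is proved in Appendix~\ref{app:lower} and the upper bound in
Appendix~\ref{app:two}.\qed
\end{proof}

\section{Related and Future Work}\label{sec:related}

The study of reachability under weak consistency goes back to Atig et
al.~\cite{ABBM}, who related total store ordering to lossy channel systems.
Lahav and Boker~\cite{LB} gave lossy semantics for CC and CCv, under the names
weak and strong release/acquire, and Singh and Lahav~\cite{SL} did the same for
a localised variant. Theorem~\ref{thm:reach} shows that this programme cannot
be extended to CM. On the negative side, Abdulla et al.~\cite{AAAK} proved
reachability undecidable under release/acquire with read-modify-writes, and
Conrado and Pavlogiannis~\cite{CP} recently removed the need for these
instructions. Their results do not transfer to CM. The two models are
incomparable, as release/acquire forbids (CW) and allows (LK). Beillahi et
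al.~\cite{BBE} reduced \emph{robustness} against transactional CM to
reachability under sequential consistency. Robustness against CM is thus
decidable for finite-state programs, although reachability is not.

As for implementations, Alur et al.~\cite{AMP} and Bouajjani et al.~\cite{BEGH}
proved correctness undecidable for sequential and causal consistency
respectively, using implementations that depend on data. For histories with
distinct written values, Bouajjani et al.\ characterised the violations of all
three causal models by bad patterns, and turned those of CC into finite
observers. Their pattern for CM uses a relation defined as a fixed point, and
our obstructions may be seen as a normal form for its derivations with two
threads. Theorem~\ref{thm:three} shows that data independence, which restores
decidability for CC and CCv~\cite{BEGH,AAAEG}, does not do so for CM.

Several of our ingredients are borrowed. The view of reads as holding locks
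follows Raad et al.~\cite{RLV}, whose validation by a repeated read resembles
ours. Chains of genuine locks are a known source of undecidability
for recursive threads~\cite{Kahlon}; here the threads are finite-state and have
no lock instructions. That several subword constraints on rationally related
words can lead to undecidability is also known; see, e.g.,~\cite{BFL}.

Some questions remain. We do not know the least number of locations for which
Theorem~\ref{thm:three} holds. As in~\cite{AAAEG}, our register machines need
not accept every request in every state, and we have not studied machines that
must. Finally, $P_M$ relies on there being exactly one sender. We leave open
reachability under CM for an unbounded number of identical threads.

\appendix

\section{Soundness and Completeness of the Ring Program}\label{app:ring}

\begin{lemma}\label{lem:ring}
It is undecidable whether a ring automaton accepts.
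\end{lemma}
\begin{proof}
Take a deterministic Turing machine started on a blank, one-way infinite tape.
Write a configuration that fits in $N-1$ cells as a word of length $N-1$, with
the state attached to the scanned cell. There is a finite automaton that reads
two such words $C,C'$ in parallel and accepts exactly when $C'$ is the successor
of $C$.

The ring automaton works in passes of $N$ steps, which it delimits by a marker
$\#$. In the first pass it reads $\triangleright\Box^{N-1}$ and writes $\#C_0$,
where $C_0$ is the initial configuration. In each later pass it reads $\#C$ and
writes $\#C'$, guessing $C'$ and running the finite automaton on the pair. At
the next $\#$ it blocks unless that automaton has accepted. It moves to $q_f$
upon reading a letter that carries the halting state.

Every configuration that it reads is reachable by the Turing machine.
Conversely, for large enough $N$ it can follow any finite computation. It
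therefore accepts if and only if the Turing machine halts.\qed
\end{proof}

We now prove Theorem~\ref{thm:ring}. The implication from (2) to (3) is
immediate. \emph{Step $j$} of a thread consists of its $j$th \texttt{send},
together with the \texttt{recv} just before it, if there is one. It contains a
single write, which is to $x_j$.

\subsection{Soundness: from (3) to (1)}

Consider a PRAM-consistent history in which both threads terminate, so that all
their steps are complete. Fix a thread $\tau$ and a $\tau$-order, and let
$\sigma$ be the other thread. Let $o_j$ be the write in step $j$ of $\tau$.
\emph{Epoch $j$} is the set of events strictly between $o_{j-1}$ and $o_j$ in
the order. Epoch $1$ consists of all non-initial events before $o_1$.

\begin{lemma}\label{lem:epoch}
For every step $j$ of $\tau$:
\begin{enumerate}
\item epoch $j$ contains at most one write of $\sigma$, and any such write is to
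$x_j$;
\item if step $j$ has a \texttt{recv}, then its source lies in epoch $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $r$ be the read of $x_{j+1}$ that follows $o_j$. Its value is not tagged
$\sigma$, so its source is initial or belongs to $\tau$. The source is the
latest write to $x_{j+1}$ before $r$, and the order contains $\po$. Hence the
source is $o_{j-1}$ if $j>1$, and is initial if $j=1$. Epoch $j$ lies between
this source and $r$, so it contains no write to $x_{j+1}$. An epoch is an
interval of an order containing $\po$, so the writes of $\sigma$ in it are
consecutive writes of $\sigma$. They are all to $x_j$, whereas consecutive
writes of $\sigma$ have different locations. Thus there is at most one.

(2) The read of the \texttt{recv} lies in epoch $j$, and its source is an
earlier write of $\sigma$ to $x_j$. If $j\geq2$, the source is not in epoch
$j-1$, by (1). If $j\geq3$, it does not precede $o_{j-2}$, because $o_{j-2}$
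also writes to $x_j$ and precedes the read. So it lies in epoch $j$.\qed
\end{proof}

Let $A$ perform $N$ steps without a \texttt{recv}, followed by $K$ steps with
one. Then $N\geq2$ is even, and $K\geq1$ since $q_0\neq q_f$. Let $a_j$ be the
symbol in the $j$th write of $A$. The word $a_1\cdots a_{N+K}$ begins with
$\triangleright\Box^{N-1}$. As no transition writes $\triangleright$, we have
$a_j=\triangleright$ only for $j=1$.

Apply Lemma~\ref{lem:epoch} to $B$. Every step of $B$ has a \texttt{recv}, so
every epoch contains exactly one write of $A$, which is the one received. The
$t$th \texttt{recv} of $B$ therefore reads the $t$th write of $A$, and the $t$th
write of $B$ carries $a_t$.

Now apply Lemma~\ref{lem:epoch} to $A$. Each of the epochs $N+1,\dots,N+K$
contains exactly one write of $B$, which is the one received. These are
consecutive writes of $B$. The first carries $\triangleright$, since $A$ takes a
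transition from $q_0$ on it. It is therefore the first write of $B$. It follows
that $A$ receives $a_t$ in step $N+t$, for all $1\leq t\leq K$. The transitions
chosen by $A$ then satisfy Definition~\ref{def:ring}, and $M$ accepts.\qed

\subsection{Completeness: from (1) to (2)}

Let $a_1\cdots a_{N+K}$ and $q_0,\dots,q_K$ witness acceptance, with $K$
minimal. Let $A$ perform steps $A_1,\dots,A_{N+K}$, writing $a_j$ in $A_j$. Let
$B$ perform steps $B_1,\dots,B_K$, writing $a_t$ in $B_t$. We choose the sources
as follows.
\begin{itemize}
\item The \texttt{recv} of $B_t$ reads the write of $A_t$.
\item The \texttt{recv} of $A_{N+t}$ reads the write of $B_t$. The locations
agree because $N$ is even.
\item The read in a \texttt{send} reads the write in the previous step of the
same thread, or the initial write if there is no previous step.
\end{itemize}
Both threads of $P_M$ terminate in this history. Consider the following two
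orders, each preceded by the initial writes:
\begin{align*}
\text{for }A:&\quad A_1\cdots A_N\;\;B_1A_{N+1}\;\;B_2A_{N+2}\;\cdots\;B_KA_{N+K},\\
\text{for }B:&\quad A_1B_1\;\;A_2B_2\;\cdots\;A_KB_K\;\;A_{K+1}\cdots A_{N+K}.
\end{align*}
In both, $A_t$ precedes $B_t$ and $B_t$ precedes $A_{N+t}$, so both contain
$\po\cup\rf$. In the order for a thread $\tau$, consider step $j$ of $\tau$.
If it has no \texttt{recv}, then no step of the other thread precedes it.
Otherwise, exactly one step of the other thread lies between it and the previous
step of $\tau$ (or the start). That step writes only to $x_j$, and its write is
the source of the \texttt{recv}. In either case, the latest write to $x_{j+1}$
is the one in the previous step of $\tau$, or the initial write. Hence each
order is a view for its thread, and the history is CM-consistent.\qed

\section{Programs with One Location}\label{app:one}

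A history is \emph{CC-consistent} if $\hb$ is irreflexive and there is no read
$r$ and write $w'$ to the same location with $(\src(r),w')\in\hb$ and
$(w',r)\in\hb$. Lahav and Boker~\cite{LB} call this model WRA, and prove that
reachability under it is decidable for finite-state programs.

Consider a history with one location. Put $\cur(e)=e$ for a write $e$, and
$\cur(e)=\src(e)$ for a read $e$. The \emph{predecessor} of an event is the
previous event of its thread, or the initial write if there is none. A read $r$
with predecessor $e$ is \emph{repeating} if $\src(r)=\cur(e)$. It is
\emph{fresh} if $(\src(r),e)\notin\hb^?$.

\begin{lemma}\label{lem:one}
A history with one location is CM-consistent if and only if $\hb$ is
irreflexive and every read is repeating or fresh.
\end{lemma}
\begin{proof}
($\Rightarrow$) A view contains $\hb$, so $\hb$ is irreflexive. Let $r$ be a read
of $\tau$ that is not fresh, and let $e$ be its predecessor. In a $\tau$-view,
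$\src(r)$ lies at or before $e$ and is the latest write before $r$. It is
therefore the latest write at or before $e$, which is $\cur(e)$.

($\Leftarrow$) Fix $\tau$. List the initial write, and then go through the
events $e$ of $\tau$ in program order. For each $e$, list its unlisted
$\hb$-predecessors in an order that respects $\hb$, and then list $e$. We claim
that the last write listed at this point is $\cur(e)$. If $e$ is a write or a
repeating read, then nothing is listed except $e$, and the claim follows by
induction. If $e$ is a fresh read, then the other newly listed events are
$\src(e)$ and some of its $\hb$-predecessors, so $\src(e)$ comes last among
them. Finally, list all remaining events in an order that respects $\hb$. The
result is a $\tau$-view.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:one}]
Given $P$, we build a program $P'$ with one new value $\bot$. Each thread of
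$P'$ remembers a \emph{current value}, initially $0$, and begins by writing
$\bot$. It simulates a write of $v$ by writing $v$ and then $\bot$. It simulates
a read of $v$ either by reading $v$ and then writing $\bot$, or silently,
provided that $v$ is the current value. In all cases $v$ becomes the current
value. The target states of $P'$ are those of $P$, with any current value and
with no simulation in progress.

Call the events other than the writes of $\bot$ \emph{proper}. Consider a
history of $P'$ in which $\hb$ is irreflexive. Let $r$ be a read, let $d$ be the
write of $\bot$ just before it, and let $e$ be the predecessor of $d$. We claim
that $r$ violates CC if and only if $(\src(r),e)\in\hb^?$. If this holds, then
$w'=d$ witnesses a violation. Conversely, let $w'$ witness a violation. Then
$w'$ is $\hb^?$-before $\src(r)$ or $d$. The former would create a cycle, so
$(\src(r),d)\in\hb$. As $d$ is a write with predecessor $e$, we get
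$(\src(r),e)\in\hb^?$.

No read has a write of $\bot$ as its source, so deleting these writes preserves
$\hb$ on proper events. By the claim, a history of $P'$ is thus CC-consistent if
and only if its proper events form a history in which $\hb$ is irreflexive and
all reads are fresh. In particular the initial write is never read, so
conventions about initialisation are immaterial.

Inserting or deleting a repeating read changes neither $\hb$ among the other
events, nor the status of the other reads. The silent steps of $P'$ correspond
exactly to repeating reads. By Lemma~\ref{lem:one}, $P$ reaches its target under
CM if and only if $P'$ reaches its target under CC.\qed
\end{proof}

\section{Lower Bounds for Implementations}\label{app:lower}

\begin{proof}[of Lemma~\ref{lem:track}]
Let $(o_i,r_i)$ be the lock formed by $\W(\alpha_i)$ and $\R(\alpha_i)$.

(1) Choose writes $w_1<_\po\dots<_\po w_m$ of the writer such that $w_i$ is to
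$\alpha_i$. In a $\tau$-order we have $w_m<\W(f)<\R(f)<r_m$. Whenever $w_i<r_i$,
property (\ref{ax:lock}) gives $w_i<o_i$. If $i>1$, this yields
$w_{i-1}<w_i<o_i<r_{i-1}$. By downward induction $w_1<o_1$, and hence
$\W(c)<w_1<o_1<\R(c)$.

(2) Let \emph{gap $1$} be the point just after $\R(c)$. For $i>1$, let
\emph{gap $i$} be the point just after $r_{i-1}$. All gaps precede $\R(f)$, and
gap $i$ lies inside the $i$th lock only. For $i=1,\dots,m$ in turn, insert in
gap $i$ the longest prefix of the writer's remaining events that has no write to
$\alpha_i$. Suppose that some events remain at the end. Then, for each $i$, the
first event left after gap $i$ is a write $w_i$ to $\alpha_i$. As
$\alpha_i\neq\alpha_{i+1}$, we have $w_i<_\po w_{i+1}$. Thus
$\alpha\sqsubseteq\beta$, a contradiction.\qed
\end{proof}

For a word $\gamma=\gamma_1\cdots\gamma_p$ over an alphabet $\Sigma$ and a new
letter $\#$, put
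\[
\widehat\gamma=\#\,\gamma_1\,\#\,\gamma_2\cdots\#\,\gamma_p\,\#.
\]
This word is nonempty and its adjacent letters differ. Moreover,
$\gamma\sqsubseteq\delta$ if and only if
$\widehat\gamma\sqsubseteq\widehat\delta$. For the forward direction, match each
$\#$ after a letter with the $\#$ after the image of that letter. For the
converse, delete all occurrences of $\#$.

\subsection{Three Threads}

We prove Theorem~\ref{thm:three}. Post's correspondence problem asks, given
morphisms $g,h\colon I^*\to\Sigma^*$, whether $g(\iota)=h(\iota)$ for some
$\iota\in I^+$. It is undecidable even when $|\Sigma|=2$~\cite{Post}.

\paragraph{The Histories}
We use threads $0,1,2$. For each $k\in\{1,2\}$, we use the locations $c_k$ and
$f_k$ and a separate copy of $\Sigma\cup\{\#\}$, which makes ten locations. For
$\iota\in I^+$, the history $H_\iota$ consists of the following.
\begin{itemize}
\item Track $1$ is the $(\widehat{g(\iota)},\widehat{h(\iota)})$-track over the
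first set of locations, with writer $1$ and reader $0$.
\item Track $2$ is the $(\widehat{h(\iota)},\widehat{g(\iota)})$-track over the
second set of locations, with writer $2$ and reader $0$.
\item Each thread $k\in\{1,2\}$ begins with one extra write $b_k$ to $c_{3-k}$.
This write is the source of $\R(c_{3-k})$.
\end{itemize}
We write $d_k$ for the event $\W(c_k)$ of track $k$, so that
$(b_k,d_k)\in\po$. Thread $0$ interleaves its two sequences in the order in
which the following machine produces them.

\paragraph{The Machine}
There is one register for each thread and location, and each write is stored in
the register of its own thread and location. The machine works in three phases.
\begin{enumerate}
\item Each writer $k$ performs $b_k$, $d_k$ and $\W(\#)$. The reader then
performs $\W(\#)\,\R(c_k)$ on each track $k$.
\item One or more times, the machine picks a letter $i\in I$. It extends each of
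the four sequences by the events for $g(i)$ or $h(i)$, as appropriate. For a
letter $a$, a writer performs $\W(a)\,\W(\#)$, and the reader performs
$\W(a)\,\R(\#)\,\W(\#)\,\R(a)$.
\item Each writer $k$ performs $\W(f_k)$. The reader then performs
$\R(f_k)\,\R(\#)$ on each track $k$.
\end{enumerate}
The source of each read is the latest write of a known thread to its location,
so the machine can return it from the corresponding register. Every run is well
formed, and is a prefix of a run whose history is some $H_\iota$. Every
$H_\iota$ arises in this way. It remains to prove the following.

\begin{lemma}
If $g(\iota)=h(\iota)$, then $H_\iota$ is not PRAM-consistent. Otherwise, it is
CM-consistent.
\end{lemma}
\begin{proof}
Suppose that $g(\iota)=h(\iota)$ and that $<$ is a $0$-order. By
Lemma~\ref{lem:track}(1), we have $d_k<\R(c_k)$ for both $k$. The source of
$\R(c_k)$ is $b_{3-k}$, which must be the latest write to $c_k$ before this
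read. Hence $d_k<b_{3-k}$. We obtain the cycle $d_1<b_2<d_2<b_1<d_1$, a
contradiction.

Suppose now that $g(\iota)\neq h(\iota)$. Then one of the two words is not a
subword of the other, so Lemma~\ref{lem:track}(2) applies to some track $k$.
List the initial writes, then all events of thread $3-k$, and then $b_k$.
Continue with the events of thread $0$, inserting the remaining events of thread
$k$ as in that lemma. This order contains $\po\cup\rf$. We check the reads of
thread $0$.
\begin{itemize}
\item The source of $\R(c_k)$ is $b_{3-k}$. The only other non-initial write to
$c_k$ is $d_k$, which follows the read.
\item The source of $\R(c_{3-k})$ is $b_k$. The only other non-initial write to
$c_{3-k}$ is $d_{3-k}$, which precedes $b_k$.
\item Each of $f_1$ and $f_2$ has one non-initial write, which precedes its read.
\item Every other read ends a lock. The only write that the reader performs on
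the same track inside this lock is to a different location. The writes of thread
$3-k$ precede all locks, and those of thread $k$ avoid the locks on their own
locations.
\end{itemize}
So we have a $0$-view. Threads $1$ and $2$ have no reads, so the order of the
run is a view for them.\qed
\end{proof}

Thus, for any model between CM and PRAM, the machine is correct if and only if
the instance has no solution. This proves Theorem~\ref{thm:three}.\qed

\subsection{Two Threads}

We prove the lower bound of Theorem~\ref{thm:two}. Let $(g,h,L)$ be an instance
of PEP. We may assume that $L$ is nonempty, and is given by an automaton in
which every state can reach an accepting state. We build a machine as above,
with three changes. It has track $1$ only, with no extra write. Its read $\R(c)$
returns the initial value, from a register that is never written. In the second
phase it runs the automaton on the letters that it picks (possibly none), and it
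leaves this phase only in an accepting state.

Every run is then a prefix of one whose history is the
$(\widehat{g(\iota)},\widehat{h(\iota)})$-track for some $\iota\in L$, and all
these tracks arise. If $g(\iota)\sqsubseteq h(\iota)$, then
Lemma~\ref{lem:track}(1) puts $\W(c)$ between the initial write to $c$ and
$\R(c)$, so the reader has no view. Otherwise, the interleaving of
Lemma~\ref{lem:track}(2) is a view for the reader, and the writer has no reads.
Hence the machine is correct for CM if and only if the instance has no solution.
The reduction takes polynomial time, so correctness is \HAck-hard.\qed

\section{The Upper Bound for Two Threads}\label{app:two}

We use the notation of \S\ref{sec:impl}.

\begin{lemma}\label{lem:constraints}
A strict total order that contains $\po$ is a $\tau$-view if and only if:
\begin{enumerate}
\item $\tau$ is locally coherent;
\item the order contains $\prec$; and
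\item no write of $\sigma$ lies inside a lock of $\tau$ on the same location.
\end{enumerate}
\end{lemma}
\begin{proof}
The history comes from a run, so an $\rf$ edge that is internal to a thread or
starts at an initial write belongs to $\po$. Hence the order contains $\rf$
exactly when it respects (F1). Assume that it does, and consider a read $r$ of
$\tau$. We must express that no write to its location lies between $\src(r)$ and
$r$. If the source belongs to $\tau$, this is local coherence for the writes of
$\tau$, and condition (3) for those of $\sigma$. If the source is initial, it is
local coherence and (F3), respectively. If the source belongs to $\sigma$, it is
(F2) and (F3), respectively.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:obstruction}]
($\Rightarrow$) Let $<$ be a $\tau$-view. By Lemma~\ref{lem:constraints}, $\tau$
is locally coherent and $<$ contains $\prec$. Suppose that there is an
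obstruction. If $k=0$, then $e<s\leq s'<e'\leq e$, which is impossible. If
$k>0$, choose writes $w_1<_\po\dots<_\po w_k$ of $\sigma$ between $s$ and $s'$
such that $w_i$ has the location of $r_i$. Then $w_k\leq s'<e'\leq r_k$.
Whenever $w_i<r_i$, property (\ref{ax:lock}) gives $w_i<o_i$, and for $i>1$ it
follows that $w_{i-1}<w_i<o_i<r_{i-1}$. Hence $w_1<o_1\leq e<s\leq w_1$, which
is again impossible.

($\Leftarrow$) Assume that $\tau$ is locally coherent. We place each event of
$\sigma$ as early as possible, and show that the result is a view unless there
is an obstruction.

Number the events of $\tau$ from $1$, and write $|e|$ for the number of $e$.
\emph{Slot $p$} is the point just after the $p$th event of $\tau$, and slot $0$
is the point before the first. Slot $p$ is \emph{inside} a lock $(o,r)$ if
$|o|\leq p<|r|$. For each event $t$ of $\sigma$, in program order, we define two
slots.
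\begin{itemize}
\item $\low(t)$ is the maximum of all $|e|$ with $e\prec t$, and of $\pos(t^-)$.
Here $t^-$ is the previous event of $\sigma$, and we take $\pos(t^-)=0$ if there
is none.
\item If $t$ is a write and $\low(t)$ is inside a lock on its location, choose
such a lock $(o,r)$ with $|r|$ maximal. We put $\pos(t)=|r|$ and say that $t$ is
\emph{delayed} by $(o,r)$. Otherwise, $\pos(t)=\low(t)$.
\end{itemize}

In the delayed case, slot $|r|$ is inside no lock $(o',r')$ on the same location.
Indeed, otherwise both $o$ and $o'$ would precede both $r$ and $r'$, and local
coherence would give $o=o'$. Then $\low(t)$ would be inside $(o',r')$ with
$|r'|>|r|$, contrary to the choice of $r$.

Put the initial writes first, and each event $t$ of $\sigma$ in slot $\pos(t)$,
keeping program order within each slot. The resulting order contains $\po$,
satisfies condition (3) of Lemma~\ref{lem:constraints}, and respects all edges
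of $\prec$ from $\tau$ to $\sigma$. Suppose that it is not a view. Then there is
an edge $s'\prec e'$ from $\sigma$ to $\tau$ with $\pos(s')\geq|e'|\geq1$.

Let $s\leq_\po s'$ be the last event of $\sigma$ such that $\low(s)=|e|$ for
some $e\prec s$, and fix such an $e$. This event exists: otherwise, since slot
$0$ is inside no lock, all events up to $s'$ would be in slot $0$. By the choice
of $s$, we have $\low(t)=\pos(t^-)$ whenever $s<_\po t\leq_\po s'$. Let
$w_1<_\po\dots<_\po w_k$ be the delayed events from $s$ to $s'$ inclusive, and
let $w_i$ be delayed by $(o_i,r_i)$.

If $k=0$, then $|e|=\pos(s')\geq|e'|$. If $k>0$, then
\[
\low(w_1)=|e|,\qquad \low(w_{i+1})=|r_i|\ \ (i<k),\qquad \pos(s')=|r_k|.
\]
Slot $\low(w_i)$ is inside $(o_i,r_i)$. Therefore $|o_1|\leq|e|$, and
$|o_{i+1}|\leq|r_i|<|r_{i+1}|$ for $i<k$. The first of the last two inequalities
is strict, as $o_{i+1}$ is a write and $r_i$ is a read. We also have
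$|e'|\leq\pos(s')=|r_k|$. In both cases we have found a frame, and the writes
$w_i$ show that it is an obstruction.\qed
\end{proof}

\begin{proof}[of the upper bound in Theorem~\ref{thm:two}]
Regard runs as words over the transitions of the machine. We use monadic
second-order logic (MSO) over words. By B\"uchi's theorem~\cite{Buchi}, formulas
and finite automata can be translated into each other, and the translations are
primitive recursive.

The relation $\po$ is clearly definable. So is $\rf$: given the position of a
write, a finite automaton can follow the set of registers that hold its value,
and the same applies to the initial value. Hence well-formedness, local
coherence and $\prec$ are definable. We first decide, by an emptiness test,
whether some run is ill formed or has a thread that is not locally coherent. If
so, the machine is incorrect.

Otherwise, by Proposition~\ref{prop:obstruction}, the machine is incorrect if and
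only if some run has an obstruction for one of its two threads. Annotate a run
with a choice of $\tau$, with marks on $s,s',e,e'$, with a mark on each of the
reads $r_1,\dots,r_k$, and with a mark on each write of $\sigma$ from $s$ to
$s'$. The locks are determined by these marks, since $o_i=\src(r_i)$ and the
$r_i$ occur in the order of the run. The conditions on a frame are expressible
in MSO. Thus the runs annotated with a frame form a regular language $L$, for
which we can compute an automaton.

Let $g$ map a letter marked as some $r_i$ to its location, and erase all other
letters. Let $h$ map a marked write of $\sigma$ to its location, and erase all
other letters. For $\iota\in L$, the words $g(\iota)$ and $h(\iota)$ are the
words $\alpha$ and $\beta$ of Definition~\ref{def:obstruction}. The machine is
therefore incorrect if and only if the PEP instance $(g,h,L)$ has a solution.
This reduction is primitive recursive, so correctness is decidable and belongs
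to \HAck.\qed
\end{proof}

\end{document}
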